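\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\flt}{\mathrm{Flt}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\wdt}{width}
\numberwithin{equation}{section}

\title{Voronoi-Relevant Vectors in Normed Spaces}
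\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice in Euclidean $n$-space has at most $2^{n+1}-2$ Voronoi-relevant vectors, whereas Bl\"omer and Kohn showed that their number is unbounded for the $\ell_3$-norm on $\RR^3$. We determine the norms that admit a bound: for $n\geq 3$, these are exactly the norms induced by an inner product. For every other norm, the maximum number of relevant vectors grows at least linearly in the ratio $\rho$ of the covering radius to the first minimum. We also improve the known upper bound $O(\rho^n)$ to $O(\rho^{n-2})$, and we show that every polyhedral norm attains this order. In particular, the growth is exactly linear for every non-Euclidean norm on $\RR^3$. In the class of norms with a positively curved unit sphere, the optimal exponent is $\lfloor (n-1)/2\rfloor$.
\end{abstract}

\maketitle

\noindent {\bf Mathematics Subject Classification (2020):} 52C07, 11H06, 52A21, 46C15.\\
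\noindent {\bf Keywords:} \textit{Voronoi cells, relevant vectors, characterizations of ellipsoids, flatness theorem}.

\section{Introduction}
\label{sec:intro}

Let $\|\cdot\|$ be a norm on $\RR^n$ and let $\Lambda\subset\RR^n$ be a lattice of full rank. The \emph{Voronoi cell} of $\Lambda$ is the set
\[
V=\{x\in\RR^n \colon \|x\|\leq\|x-w\| \text{ for all } w\in\Lambda\}.
\]
Its combinatorial complexity is measured by the number of lattice vectors of the following kind.

\begin{definition}
\label{def:relevant}
A vector $v\in\Lambda\setminus\{0\}$ is \emph{Voronoi-relevant}, or \emph{relevant} for short, if there is a point $x\in\RR^n$ with
\[
\|x\|=\|x-v\|<\|x-w\|\quad\text{for all } w\in\Lambda\setminus\{0,v\}.
\]
Such a point $x$ is called a \emph{witness} of $v$.
\end{definition}

We call a norm \emph{Euclidean} if it is induced by an inner product. In this case $V$ is a polytope whose facets correspond to the relevant vectors. A classical parity argument of Minkowski and Voronoi shows that there are at most $2^{n+1}-2$ of them, no matter what the lattice is (see, e.g., \cite{gruber}). The deterministic single exponential algorithm of Micciancio and Voulgaris for the closest vector problem \cite{MV} rests on this bound, since it computes and stores all relevant vectors.

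With a view to extending this algorithm, Bl\"omer and Kohn \cite{BK} studied relevant vectors for general norms. They proved that for strictly convex and smooth norms the relevant vectors still determine $V$ and correspond to its facets. They also showed that in a strictly convex plane there are at most six of them. On the other hand, they constructed lattices in $\RR^3$ with arbitrarily many relevant vectors with respect to the $\ell_3$-norm. As a substitute for the Euclidean bound, they observed that every lattice has at most
\begin{equation}
\label{eq:BK}
\big(1+4\rho(\Lambda)\big)^n,\qquad\text{where } \rho(\Lambda)=\frac{\mu(\Lambda)}{\lambda_1(\Lambda)},
\end{equation}
relevant vectors. Here, $\lambda_1(\Lambda)$ is the least norm of a non-zero lattice vector and $\mu(\Lambda)=\max_{x\in V}\|x\|$ is the covering radius.

This leaves two problems open. For which norms is the number of relevant vectors bounded? And how fast can it really grow with $\rho(\Lambda)$? In this paper we solve both. For a fixed norm, let $N(\rho)$ denote the maximum number of relevant vectors of a lattice $\Lambda$ with $\rho(\Lambda)\leq\rho$. Asymptotic notation refers to $\rho\to\infty$, with constants that may depend on the norm.

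\begin{theorem}
\label{thm:ellipsoid}
Let $n\geq 3$. The number of relevant vectors is bounded on the set of all lattices in $\RR^n$ if and only if the norm is Euclidean. For every other norm, we have $N(\rho)=\Omega(\rho)$.
\end{theorem}

Neither smoothness nor strict convexity is assumed. Characterizations of Euclidean norms through the \emph{convexity} of Voronoi regions go back to Mann \cite{mann} and Gruber \cite{gruber74}. In Theorem \ref{thm:ellipsoid}, the cells may have any shape and only the number of their neighbors is restricted. For finite point sets, Icking, Klein, L\^e and Ma \cite{IKLM} found that Voronoi diagrams in dimension three can behave very differently from Euclidean ones. Lattice Voronoi cells of polyhedral norms were studied by Deza and Dutour Sikiri\'c \cite{DDS}.

Our second result gives the correct exponent in \eqref{eq:BK}. A norm is \emph{polyhedral} if its unit ball is a polytope.

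\begin{theorem}
\label{thm:exponent}
Let $n\geq 3$.
\begin{enumerate}
\item For every norm on $\RR^n$, we have $N(\rho)\leq C_n(10\rho)^{n-2}$, where $C_n$ depends only on $n$ and is bounded by a polynomial in $n$.
\item For every polyhedral norm on $\RR^n$, we have $N(\rho)=\Theta(\rho^{n-2})$.
\end{enumerate}
\end{theorem}

This determines the order of $N(\rho)$ for the $\ell_1$- and $\ell_\infty$-norms in every dimension $n\geq3$. In dimension three, the two theorems determine it for all norms.

\begin{corollary}
For every norm on $\RR^3$, either the norm is Euclidean and $N(\rho)\leq 14$, or $N(\rho)=\Theta(\rho)$.
\end{corollary}

Curvature lowers the exponent by a factor of about two. We call a norm \emph{positively curved} if $\|\cdot\|^2$ is of class $C^2$ on $\RR^n\setminus\{0\}$ and has a positive definite Hessian there.

\begin{theorem}
\label{thm:curved}
Let $n\geq 3$.
\begin{enumerate}
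\item For every positively curved norm on $\RR^n$, we have $N(\rho)=O(\rho^{\lfloor (n-1)/2\rfloor})$.
\item We have $N(\rho)=\Omega(\rho^{\lfloor (n-1)/2\rfloor})$ for some positively curved norm on $\RR^n$, as well as for every $\ell_p$-norm with $1<p<\infty$ and $p\neq2$.
\end{enumerate}
\end{theorem}

All lower bounds come from one construction. We roll a ball of variable radius between two parallel affine subspaces. For a Euclidean ball, the vector joining the two points of contact is constant. For other balls it can sweep out an open set, and a suitable lattice has many points in this set, all of which are relevant. The proof of Theorem \ref{thm:exponent} (1) applies the flatness theorem twice, first to a ball and then to its sections. In this respect it follows Kannan, Lov\'asz and Scarf \cite{KLS}, who used flatness to cover Scarf's neighbors of an integer program \cite{scarf} by few lattice hyperplanes.

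Section \ref{sec:prelim} collects the classical results that we use. In Section \ref{sec:general}, we describe the construction and prove Theorems \ref{thm:ellipsoid} and \ref{thm:exponent}. Section \ref{sec:smooth} contains the proof of Theorem \ref{thm:curved}, an explicit example and an open question.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $n\geq 3$. We write $B$ for the closed unit ball of $\|\cdot\|$ and $\|\cdot\|_*$ for the dual norm. The standard inner product and its norm are denoted by $x\cdot y$ and $|x|$. For a linear subspace $E$, we let $\dist(x,E)=\min_{w\in E}\|x-w\|$. This is the \emph{quotient norm} of the coset $x+E$. For a convex set $S$, we denote its relative interior by $\relint S$ and the linear space parallel to $\aff S$ by $\lin S$.

\subsection{Convex Geometry}

By the parallelogram law, a norm is Euclidean as soon as it is Euclidean on every two-dimensional subspace. Hence every non-Euclidean space of dimension at least three has a non-Euclidean subspace of dimension three. We need two facts about such spaces. The first is the Blaschke--Kakutani theorem \cite{kakutani} (see also \cite{IMN}).

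\begin{theorem}[Blaschke, Kakutani]
\label{thm:kakutani}
If every two-dimensional subspace of a three-dimensional real normed space is the image of a linear projection of norm one, then the space is Euclidean.
\end{theorem}

The second is due to McMinn \cite{mcminn}; see \cite{ELR} for all dimensions.

\begin{theorem}[McMinn]
\label{thm:mcminn}
The directions of the line segments in the boundary of a three-dimensional convex body form a set of spherical measure zero.
\end{theorem}

\subsection{Geometry of Numbers}

For a lattice $L$, let $L^\star$ be the set of linear functionals on $\spann L$ that are integral on $L$. For a compact convex set $S$ and a functional $u$, we write $\wdt(S;u)=\max_S u-\min_S u$. We use Khinchine's flatness theorem with the bound of Kannan and Lov\'asz \cite{KL}.

\begin{theorem}[Flatness theorem]
\label{thm:flat}
There are constants $\flt(d)=O(d^2)$ with the following property. If a convex body $S\subset\RR^d$ has no point of a lattice $L$ of rank $d$ in its interior, then $\wdt(S;u)\leq\flt(d)$ for some $u\in L^\star\setminus\{0\}$.
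\end{theorem}

The following standard consequence allows for two lattice points.

\begin{lemma}
\label{lem:two}
If a non-empty compact convex set $S\subset\RR^d$ contains at most two points of a lattice $L$ of rank $d$, then $\wdt(S;u)\leq3\,\flt(d)$ for some $u\in L^\star\setminus\{0\}$.
\end{lemma}

\begin{proof}
A small closed neighborhood of $S$ contains the same lattice points as $S$, so we may assume that $S$ has interior points. Let $f$ be a non-zero linear functional and divide the interval $f(S)$ into three equal parts. One of them, say $I$, has no point of $f(S\cap L)$ in its interior. There is $z\in S$ such that $S'=\frac23z+\frac13S\subset S$ satisfies $f(S')=I$. Then $S'$ has no interior lattice point, and Theorem \ref{thm:flat} applies to it.
\end{proof}

Finally, by Minkowski's reduction theory \cite{gruber}, every lattice $\Lambda\subset\RR^n$ has a basis $b_1,\dots,b_n$ with
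\begin{equation}
\label{eq:reduced}
|b_1|\leq\dots\leq|b_n|\qquad\text{and}\qquad |\det(b_1,\dots,b_n)|\geq c_n|b_1|\cdots|b_n|,
\end{equation}
where $c_n>0$ depends only on $n$.

\section{Constructions and Bounds for General Norms}
\label{sec:general}

\subsection{Lattices with Many Relevant Vectors}

Let $E\subset\RR^n$ be a linear subspace of dimension $k$, where $1\leq k\leq n-2$, and let $M\subset E$ be a lattice of rank $k$ with rational span $\QQ M$. We call a vector $z\in\RR^n$ \emph{minimal} if
\[
\|z\|<\|z+w\|\quad\text{for all } w\in\QQ M\setminus\{0\}.
\]
Since $\QQ M$ is dense in $E$, a minimal vector satisfies $\|z\|=\dist(z,E)$. A pair $(z,z')$ of minimal vectors is a \emph{contact pair} if
\[
\|z\|=\|z'\|>\dist\big(\tfrac12(z-z'),E\big).
\]
We call $\|z\|$ the \emph{radius} of the pair.

\begin{proposition}
\label{prop:construction}
Let $b\in\RR^n\setminus E$, let $r>0$ and let $U$ be a non-empty relatively open subset of $b+E$. Suppose that every $v\in U$ can be written as $v=z+z'$ for a contact pair $(z,z')$ of radius at most $r$. Then $N(\rho)=\Omega(\rho^k)$.
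\end{proposition}

\begin{proof}
Choose a lattice $G$ of rank $n-k-1$ in a linear complement of $E+\RR b$. After dilating $G$, every non-zero point of $G$ has distance greater than $2r$ from $E+\RR b$. For a positive integer $m$, let
\[
\Lambda_m=\tfrac1mM+\ZZ b+G.
\]
From $\Lambda_1\subset\Lambda_m\subset\frac1m\Lambda_1$ we obtain $\rho(\Lambda_m)\leq m\,\rho(\Lambda_1)$. The set $U\cap(b+\frac1mM)$ has $\Omega(m^k)$ elements. So it suffices to show that each $v$ in this set is relevant for $\Lambda_m$.

Write $v=z+z'$ as in the hypothesis. We claim that $z$ is a witness of $v$. We have $\|z-v\|=\|z'\|=\|z\|$. Any $w\in\Lambda_m\setminus\{0,v\}$ has the form $w=w_0+jv+g$ with $w_0\in\frac1mM$, $j\in\ZZ$ and $g\in G$. We distinguish three cases.

If $g\neq0$, then $\|w\|>2r$, and so $\|z-w\|>r\geq\|z\|$.

If $g=0$ and $j\in\{0,1\}$, then $w_0\neq0$, and $\|z-w\|$ equals $\|z-w_0\|$ or $\|z'+w_0\|$. Both numbers exceed $\|z\|$ by minimality.

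Finally, let $g=0$ and $j\notin\{0,1\}$. The convex function $t\mapsto\dist(z-tv,E)$ takes the value $\|z\|$ at $t=0$ and $t=1$, and a smaller value at $t=\frac12$. It is therefore greater than $\|z\|$ outside $[0,1]$. Hence $\|z-w\|\geq\dist(z-jv,E)>\|z\|$.
\end{proof}

\subsection{Non-Euclidean Norms}

Let $X$ be a three-dimensional normed space and let $E\subset X$ be a line through the origin that is not parallel to a segment in the unit sphere. Then each coset $\xi\in X/E$ has a unique element $\sigma(\xi)$ of least norm. We call $\sigma\colon X/E\to X$ the \emph{minimal lift}. Uniqueness implies that $\sigma$ is continuous and that $\sigma(t\xi)=t\sigma(\xi)$ for all $t\in\RR$. The following lemma is a form of Blaschke's characterization of ellipsoids by planar shadow boundaries.

\begin{lemma}
\label{lem:nonlinear}
If $X$ is not Euclidean, then $E$ can be chosen such that $\sigma$ is not linear.
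\end{lemma}

\begin{proof}
If $\sigma$ is linear, then $x\mapsto\sigma(x+E)$ is a linear projection of norm one with kernel $E$. Suppose that this is the case for all admissible lines $E$. By Theorem \ref{thm:mcminn}, these lines are dense among all lines through the origin. The projections of norm one and rank two form a compact set, so every line is the kernel of such a projection. Taking adjoints, we see that every two-dimensional subspace of the dual space of $X$ is the image of a projection of norm one. By Theorem \ref{thm:kakutani}, the dual space is Euclidean, and thus so is $X$.
\end{proof}

Next, we show that linearity can be tested on vectors of equal norm. Conditional Cauchy equations of this type have been studied by Szab\'o \cite{szabo}; the case that we need is elementary.

\begin{lemma}
\label{lem:cauchy}
If $\sigma$ is not linear, then there are unit vectors $\xi,\eta\in X/E$ with $\|\xi-\eta\|<2$ and $\sigma(\xi)+\sigma(\eta)\neq\sigma(\xi+\eta)$.
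\end{lemma}

\begin{proof}
Suppose that there are no such vectors. Let $A$ be a closed arc of the unit circle of $X/E$ of diameter less than $2$. Let $T\colon X/E\to X$ be the linear map that agrees with $\sigma$ at the two endpoints of $A$. The set $Z=\{\xi\in A\colon\sigma(\xi)=T\xi\}$ is closed. If $\xi,\eta\in Z$, then $(\xi+\eta)/\|\xi+\eta\|\in Z$ by our assumption and by homogeneity. So between any two points of $Z$ there is a third one, which implies $Z=A$.

Thus, $\sigma$ agrees with a linear map in a neighborhood of each non-zero point. The punctured plane is connected, so $\sigma$ is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ellipsoid}]
For Euclidean norms we have the classical bound $2^{n+1}-2$. Otherwise, let $X\subset\RR^n$ be a non-Euclidean subspace of dimension three. Choose $E$, $\xi$ and $\eta$ according to Lemmas \ref{lem:nonlinear} and \ref{lem:cauchy}, and let $M$ be any lattice of rank one in $E$. Every value of $\sigma$ is a minimal vector. Note that $\xi+\eta\neq0$, since $\|\xi-\eta\|<2$.

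For $s\in[0,1]$, the line $\frac s2(\xi-\eta)+\RR(\xi+\eta)$ passes through the interior of the unit disc of $X/E$. It cuts out a chord $[-\eta_s,\xi_s]$ whose endpoints depend continuously on $s$. We label them such that
\[
r_s(\xi_s+\eta_s)=\xi+\eta\quad\text{with } r_s>0.
\]
The function $s\mapsto r_s$ is continuous, and hence bounded. The midpoint $\frac12(\xi_s-\eta_s)$ of the chord is an interior point of the disc. Therefore $(r_s\sigma(\xi_s),r_s\sigma(\eta_s))$ is a contact pair of radius $r_s$. Its sum
\[
v(s)=r_s\big(\sigma(\xi_s)+\sigma(\eta_s)\big)
\]
moves continuously on the line $b+E$, where $b=\sigma(\xi+\eta)\notin E$.

At $s=0$ we have $\xi_0=\eta_0$, so that $v(0)=\sigma(\xi+\eta)$. At $s=1$ the chord is $[-\eta,\xi]$, so that $v(1)=\sigma(\xi)+\sigma(\eta)\neq v(0)$. By the intermediate value theorem, $v(s)$ runs through the whole open segment $U$ between these two points. Proposition \ref{prop:construction} gives $N(\rho)=\Omega(\rho)$.
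\end{proof}

\subsection{The Upper Bound}

We derive Theorem \ref{thm:exponent} (1) from a statement on the position of the relevant vectors. Let
\[
K_n=\big(2\,\flt(n)+1\big)\big(48\,\flt(n-1)+1\big).
\]

\begin{proposition}
\label{prop:flats}
Let $\Lambda\subset\RR^n$ be a lattice and let $R>0$. The relevant vectors that have a witness $x$ with $R/2<\|x\|\leq R$ lie in at most $K_n$ parallel affine subspaces of dimension $n-2$.
\end{proposition}

\begin{proof}
Let $\mu=\mu(\Lambda)$. Some translate of $\mu B$ has no interior lattice point. By Theorem \ref{thm:flat}, there is $y\in\Lambda^\star\setminus\{0\}$ with $2\mu\|y\|_*\leq\flt(n)$. Each relevant vector $v$ has norm at most $2\mu$, so
\begin{equation}
\label{eq:layers}
|y(v)|\leq\flt(n).
\end{equation}
Let $H=\ker y$ and $L=\Lambda\cap H$, which is a lattice of rank $n-1$. Choose $e\in B$ with $y(e)=\|y\|_*$, and write $v'$ for the projection of a vector $v$ onto $H$ along $e$. The ball $B$ is the union of the sections $S_h+he$, where
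\[
S_h=\{z\in H\colon z+he\in B\},\qquad -1\leq h\leq1.
\]
We have $0\in S_h$ and $S_{-h}=-S_h$. Moreover,
\begin{equation}
\label{eq:nested}
S_{\tilde h}\subset2S_h\qquad\text{for }0\leq h\leq \tilde h\leq1.
\end{equation}
Indeed, let $z\in S_{\tilde h}$ and $\tau=(1+h)/(1+\tilde h)\in[\frac12,1]$. Then $\tau z+he=\tau(z+\tilde he)+(1-\tau)(-e)\in B$. So $\tau z\in S_h$, and hence $z/2\in S_h$.

Let $\mathcal R$ be the finite set of vectors in the statement, which we may assume to be non-empty. For each $v\in\mathcal R$, fix a witness $x$ with $r=\|x\|\in(R/2,R]$ and write
\[
-x=r(z_0+h_0e),\qquad v-x=r(z_1+h_1e),\qquad z_i\in S_{h_i}.
\]
The ball $x+rB$ contains no lattice points other than $0$ and $v$. Its sections with the lattice hyperplanes $H$ and $v+H$ are translates of $rS_{h_0}$ and $rS_{h_1}$. Thus, each of these two sets has a translate that contains at most two points of $L$.

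Let $h$ be the smallest of the numbers $|h_0|$ and $|h_1|$, taken over all $v\in\mathcal R$. We apply Lemma \ref{lem:two} to a section at which this minimum is attained. Since its radius exceeds $R/2$, we obtain $u\in L^\star\setminus\{0\}$ with $\wdt(S_h;u)\leq6\,\flt(n-1)/R$. As $0\in S_h$, this is also a bound for $|u|$ on $S_h$.

For every $v\in\mathcal R$, it follows from \eqref{eq:nested} that $z_0$ and $z_1$ lie in $2S_h\cup(-2S_h)$. Since $v'=r(z_1-z_0)$, we find
\begin{equation}
\label{eq:strips}
|u(v')|\leq24\,\flt(n-1).
\end{equation}
By \eqref{eq:layers}, the integer $y(v)$ takes at most $2\,\flt(n)+1$ values. Once it is fixed, $v'$ lies in a fixed coset of $L$. So by \eqref{eq:strips}, $u(v')$ takes at most $48\,\flt(n-1)+1$ values. The functionals $y$ and $v\mapsto u(v')$ are linearly independent, which proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exponent}}

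It remains to count the lattice points in these subspaces and to find contact pairs for polytopes.

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
For (1), let $\lambda_1=\lambda_1(\Lambda)$ and $\mu=\mu(\Lambda)$. The norm of any witness lies in $[\lambda_1/2,\mu]$. So it lies in $(R/2,R]$ for some $R=2^{-j}\mu\geq\lambda_1/2$, where $j\geq0$ is an integer. The relevant vectors that belong to this value of $R$ have norm at most $2R$.

Within one of the subspaces from Proposition \ref{prop:flats}, the $(n-2)$-dimensional open balls of radius $\lambda_1/2$ around these vectors are disjoint, and they are contained in a ball of radius $4R+\lambda_1/2$. Comparing volumes, their number is at most $(1+8R/\lambda_1)^{n-2}\leq(10R/\lambda_1)^{n-2}$. In total, there are at most
\[
K_n\sum_{j\geq0}\big(10\cdot2^{-j}\rho(\Lambda)\big)^{n-2}\leq2K_n\big(10\rho(\Lambda)\big)^{n-2}
\]
relevant vectors. This proves (1) with $C_n=2K_n$.

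For (2), let $B$ be a polytope and let $P$ be one of its facets. Since $\dim P\geq2$, there are two non-parallel $(n-2)$-faces $Q,Q'\subset P$. Let $f$ and $f'$ be linear functionals whose maximum on $B$ equals $1$ and is attained exactly on $Q$ and $Q'$, respectively. The level sets of $f'$ in $\aff P$ are parallel to $Q'$, so $f'$ is not constant on $Q$. Likewise, $f$ is not constant on $Q'$.

Hence $E=\ker f\cap\ker f'$ has dimension $n-2$, and it differs from both $\lin Q$ and $\lin Q'$. These two spaces therefore meet $E$ in proper subspaces. A generic lattice $M\subset E$ of rank $n-2$ then satisfies
\[
\QQ M\cap\lin Q=\QQ M\cap\lin Q'=\{0\},
\]
since this excludes only countably many null sets of bases.

We claim that $(tz,tz')$ is a contact pair for all $z\in\relint Q$, $z'\in\relint Q'$ and $t>0$. If $w\in\QQ M\setminus\{0\}$, then $f(tz+w)=t$, so $\|tz+w\|\geq t$. Equality would give $tz+w\in tQ$, and so $w\in\lin Q$, which is impossible. Thus $tz$ is minimal, and so is $tz'$. The map $(f,f')\colon\RR^n\to\RR^2$ has kernel $E$. It sends $z$ and $-z'$ to relative interior points of two different edges of the image of $B$. Their midpoint is an interior point of this polygon, which means that $\dist(\frac12(z-z'),E)<1$. This proves the claim.

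Since $Q$ and $Q'$ are not parallel, $\relint Q+\relint Q'$ is relatively open in the hyperplane $2\aff P$. This hyperplane misses the origin, so
\[
W=\{t(z+z')\colon 0<t<1,\ z\in\relint Q,\ z'\in\relint Q'\}
\]
is open in $\RR^n$. Choose $b\in W\setminus E$. Proposition \ref{prop:construction}, applied to $U=W\cap(b+E)$, yields $N(\rho)=\Omega(\rho^{n-2})$.
\end{proof}

\begin{remark}
The strict inequality in Definition \ref{def:relevant} is needed for the upper bound. For the $\ell_\infty$-norm and the lattice $\ZZ^{n-1}\times m\ZZ$, we have $\rho=m/2$, and the point $(0,\dots,0,m/2)$ has $\Theta(m^{n-1})$ nearest lattice points.
\end{remark}

\section{Smooth Norms}
\label{sec:smooth}

\subsection{Norms with Coordinate Symmetries}

For the norms in Theorem \ref{thm:curved} (2), we obtain contact pairs by exchanging coordinates.

\begin{proof}[Proof of Theorem \ref{thm:curved} (2)]
Let $k=\lfloor(n-1)/2\rfloor$. We work in the first $2k+1$ coordinates; if $n$ is even, the last coordinate is zero throughout. Let
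\[
E=\Big\{\Big(s_1,s_1,\dots,s_k,s_k,-\sum_{i=1}^k s_i\Big)\colon s\in\RR^k\Big\},
\]
let $M=E\cap\ZZ^n$, and let $b$ be the $(2k+1)$st standard basis vector.

Suppose that $B=\{x\colon\sum_i\psi(x_i)\leq1\}$, where $\psi$ is even, differentiable and strictly convex, and $\psi(0)=0$. For positive numbers $a_i$, $a_i'$ and $c$, consider
\[
z=(a_1,a_1',\dots,a_k,a_k',c),\qquad z'=(a_1',a_1,\dots,a_k',a_k,c).
\]
Assume that $\|z\|=1$ and
\begin{equation}
\label{eq:tangent}
\psi'(a_i)+\psi'(a_i')=\psi'(c),\qquad 1\leq i\leq k.
\end{equation}
Then $\|z'\|=1$, and $E$ is parallel to the tangent hyperplanes of $B$ at $z$ and at $z'$. Since $B$ is strictly convex and $z\neq-z'$, it follows that $(tz,tz')$ is a contact pair for every $t>0$.

Put $\theta_i=(a_i+a_i')/c$ and choose $t$ such that $tc\,(2+\sum_j\theta_j)=1$. Then $t(z+z')$ is the point of $b+E$ with parameters
\[
s_i=\frac{\theta_i}{2+\sum_j\theta_j}.
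\]
The map $\theta\mapsto s$ is a homeomorphism from the open positive orthant onto an open simplex. By Proposition \ref{prop:construction}, it suffices to find a continuous family of solutions of \eqref{eq:tangent} that is parametrized by the points $\theta$ of a non-empty open set. After shrinking this set, the radii $t$ are bounded.

For the $\ell_p$-norm we take $\psi(x)=|x|^p$, and \eqref{eq:tangent} is homogeneous. With $q=1/(p-1)$, it is solved by
\[
a_i=c\,\tau_i^{\,q},\qquad a_i'=c\,(1-\tau_i)^q,\qquad 0<\tau_i<\tfrac12,
\]
where $c$ is determined by $\|z\|=1$. We have $\theta_i=\tau_i^q+(1-\tau_i)^q$, which is strictly monotone in $\tau_i$ for $q\neq1$. This settles the case of the $\ell_p$-norms.

Now let $\psi_\delta(x)=x^4+\delta x^2$. For $\delta>0$, the function $\sum_i\psi_\delta(x_i)$ has a positive definite Hessian, so the corresponding norm is positively curved. Consider the map
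\[
G_\delta(z)=\Big(\big(\psi_\delta'(a_i)+\psi_\delta'(a_i')-\psi_\delta'(c)\big)_{i\leq k},\ (\theta_i)_{i\leq k},\ \sum_j\psi_\delta(z_j)\Big)\in\RR^{2k+1}.
\]
Let $z^*$ be one of the above solutions for $p=4$, so that $G_0(z^*)=(0,\theta^*,1)$.

The derivative of $G_0$ at $z^*$ is invertible. Indeed, by homogeneity, the derivative of the first $2k$ components vanishes in the radial direction. On the subspace where $c$ is constant, it consists of $2\times2$ blocks with determinants $12(a_i^2-a_i'^2)/c\neq0$. So its kernel is the radial line, and on this line the last component has non-zero derivative.

By the implicit function theorem, the equation $G_\delta(z)=(0,\theta,1)$ has a positive solution that depends continuously on $(\delta,\theta)$ near $(0,\theta^*)$. Any sufficiently small $\delta>0$ gives the required norm.
\end{proof}

\begin{example}
Let $1<p<\infty$, $p\neq2$, and let $\Lambda\subset\ZZ^3$ be generated by
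\[
(1,1,-1),\qquad(0,0,m),\qquad(2m,-2m,0).
\]
This is the lattice $m\Lambda_m$ from Proposition \ref{prop:construction} for the above data with $k=1$. The third generator is long enough, since the radii of the contact pairs are less than $m$ after dilation. Consequently, $(j,j,m-j)$ is relevant for the $\ell_p$-norm whenever $j\in\ZZ$ and $j/m$ lies strictly between
\[
\frac13\qquad\text{and}\qquad\frac{1}{1+2^{1/(p-1)}}.
\]
So already in dimension three, the number of relevant vectors can be exponential in the encoding length of the lattice. For $p=2$, the interval shrinks to a point.
\end{example}

\subsection{Positively Curved Norms}

In this subsection the norm is positively curved. We write $A\lesssim A'$ if $A\leq CA'$ for a constant $C$ that depends only on the norm. Diameters and neighborhoods refer to $|\cdot|$.

Let $F=\frac12\|\cdot\|^2$ and $J=\nabla F$. The Hessian of $F$ is homogeneous of degree zero, so its eigenvalues lie in an interval $[\alpha,\beta]$ with $\alpha>0$. Hence, for all $x,x'\in\RR^n$,
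\begin{equation}
\label{eq:J}
\big(J(x)-J(x')\big)\cdot(x-x')\geq\alpha|x-x'|^2,\qquad |J(x)-J(x')|\leq\beta|x-x'|.
\end{equation}

We fix a lattice $\Lambda$ with Voronoi cell $V$ and a basis as in \eqref{eq:reduced}. Let $\ell_i=|b_i|$, $E_j=\spann\{b_1,\dots,b_j\}$ and $L_j=\Lambda\cap E_j$. By \eqref{eq:reduced} and Cramer's rule,
\begin{equation}
\label{eq:coords}
|t_i|\,\ell_i\lesssim|t_1b_1+\dots+t_nb_n|\qquad\text{for all }t\in\RR^n\text{ and all } i.
\end{equation}
In particular, $b_n/2$ has distance $\gtrsim\ell_n$ from $\Lambda$, and so $\ell_n/\ell_1\lesssim\rho(\Lambda)$. The next two lemmas describe the shape of $V$ and the number of cells that meet a small set.

\begin{lemma}
\label{lem:shape}
Let $x,x'\in V$, let $1\leq j\leq n$ and let $w\in E_j$.
\begin{enumerate}
\item We have $|J(x)\cdot w|\lesssim\ell_j|w|$.
\item If $x-x'=w+d$ with $d\in\RR^n$, then $|w|\lesssim\ell_j+|d|$.
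\item For every $\tau>0$, the cell $V$ can be covered by $\lesssim\prod_{i=1}^n(1+\ell_i/\tau)$ sets of diameter at most $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x\in V$, we have $F(x)\leq F(x\pm b_i)\leq F(x)\pm J(x)\cdot b_i+\frac\beta2\ell_i^2$. Thus
\begin{equation}
\label{eq:box}
|J(x)\cdot b_i|\leq\tfrac\beta2\ell_i^2,\qquad1\leq i\leq n.
\end{equation}
Together with \eqref{eq:coords}, this gives (1).

For (2), we may assume that $|w|>2|d|$, so that $\frac12|w|\leq|x-x'|\leq\frac32|w|$. By \eqref{eq:J} and (1),
\[
|w|^2\lesssim\big(J(x)-J(x')\big)\cdot(w+d)\lesssim\ell_j|w|+|w||d|.
\]

For (3), consider the map $x\mapsto(J(x)\cdot b_i/\ell_i)_{i\leq n}$. By \eqref{eq:box}, it sends $V$ into a box with side lengths $\beta\ell_i$. By \eqref{eq:reduced} and \eqref{eq:J}, it contracts distances by at most a constant factor. So it suffices to cover the box by cubes whose side length is a small constant times $\tau$.
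\end{proof}

\begin{lemma}
\label{lem:cosets}
Let $A\subset\RR^n$ have diameter at most $\tau$ and let $0\leq j<n$. The points $v\in\Lambda$ with $A\cap(v+V)\neq\emptyset$ lie in $\lesssim\prod_{i>j}(1+\tau/\ell_i)$ cosets of $L_j$.
\end{lemma}

\begin{proof}
Let $x\in A\cap(v+V)$ and $x'\in A\cap(v'+V)$, where $v-v'\in L_i$. Lemma \ref{lem:shape} (2), applied to $x-v$ and $x'-v'$, gives $|v-v'|\lesssim\ell_i+\tau$. By \eqref{eq:coords}, the $b_i$-coordinates of $v$ and $v'$ differ by $\lesssim1+\tau/\ell_i$. So within one coset of $L_i$, the points in question occupy $\lesssim1+\tau/\ell_i$ cosets of $L_{i-1}$. Multiplying these bounds for $i=n,\dots,j+1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curved} (1)]
Let $k=\lceil n/2\rceil$, so that $k-1=\lfloor(n-1)/2\rfloor$ and $k<n$. We put
\[
s=\ell_k,\qquad t=\ell_{k+1},\qquad P=\prod_{i<k}\frac{s}{\ell_i}.
\]
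For each relevant vector $v$ we fix a witness $x_v$. Both $x_v$ and $x_v-v$ lie in $V$. If $v\in L_k$, then Lemma \ref{lem:shape} (2) gives $|v|\lesssim s$. By \eqref{eq:coords}, there are $\lesssim P$ such vectors.

To count the others, we cover $V$ by sets of diameter at most $t$ as in Lemma \ref{lem:shape} (3). We group the relevant vectors $v\notin L_k$ according to a set that contains $x_v$ and to the coset $v+L_k$. By Lemma \ref{lem:cosets}, only $\lesssim1$ cosets occur for each set. Hence the number of groups is
\begin{equation}
\label{eq:groups}
\lesssim\prod_{i\geq k+2}\frac{\ell_i}{t}.
\end{equation}

Fix one group, and let $\pi$ be the orthogonal projection onto $E_k^\perp$. The vector $a=\pi(v)$ is the same for all members $v$ of the group. Since $v\notin L_k$, we have $|a|\gtrsim t\geq s$ by \eqref{eq:coords}. For $\xi\in E_k^\perp$, let
\[
\Phi(\xi)=\min_{w\in E_k}F(\xi+w),\qquad\Psi(\xi)=\Phi(\xi)-\Phi(\xi-a).
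\]
The function $\Phi-\frac\alpha2|\cdot|^2$ is convex, being a partial minimum of the convex function $F-\frac\alpha2|\pi(\cdot)|^2$. The function $\Phi-\frac\beta2|\cdot|^2$ is concave, being a minimum of concave functions. So $\Phi$ is differentiable and its gradient satisfies \eqref{eq:J}. It follows that $\Psi$ is $\beta|a|$-Lipschitz and that its derivative in the direction $a/|a|$ is at least $\alpha|a|$.

For $x\in V$ and $w\in E_k$, Lemma \ref{lem:shape} (1) gives
\[
F(x)-F(x+w)\leq-J(x)\cdot w-\tfrac\alpha2|w|^2\lesssim s^2.
\]
Hence $0\leq F(x)-\Phi(\pi x)\lesssim s^2$. Since $F(x_v)=F(x_v-v)$, we obtain $|\Psi(\pi x_v)|\lesssim s^2\lesssim s|a|$ for all $v$ in the group.

Let $Y\subset E_k^\perp$ be the $s$-neighborhood of the set of points $\pi x_v$. On $Y$ we still have $|\Psi|\lesssim s|a|$, so $Y$ meets every line parallel to $a$ in a set of length $\lesssim s$. As $Y$ has diameter at most $3t$, its volume is $\lesssim s\,t^{n-k-1}$. A maximal $s$-separated subset of the points $\pi x_v$ therefore has $\lesssim(t/s)^{n-k-1}$ elements.

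Each point $\pi x_v$ lies within distance $s$ of one of these elements. By Lemma \ref{lem:shape} (2) with $j=k$, the witnesses that belong to the same element form a set of diameter $\lesssim s$. By Lemma \ref{lem:cosets} with $j=0$, they account for $\lesssim P$ vectors $v$. So the group has $\lesssim P\,(t/s)^{n-k-1}$ members.

Multiplying by \eqref{eq:groups} and using $n-k-1\leq k-1$, we see that the number of relevant vectors is
\[
\lesssim\prod_{i<k}\frac{s}{\ell_i}\prod_{i\geq k+2}\frac{\ell_i}{s}
\leq\Big(\frac{s}{\ell_1}\Big)^{k-1}\Big(\frac{\ell_n}{s}\Big)^{k-1}\lesssim\rho(\Lambda)^{k-1}.\qedhere
\]
\end{proof}

The $\ell_p$-norms with $p\neq2$ are not positively curved. For these norms with $1<p<\infty$, our results determine the order of $N(\rho)$ only when $n=3$. In higher dimensions they place the exponent between $\lfloor(n-1)/2\rfloor$ and $n-2$.

\begin{question}
What is the order of $N(\rho)$ for the $\ell_p$-norm on $\RR^n$ when $n\geq4$, $1<p<\infty$ and $p\neq2$? Does it depend on $p$?
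\end{question}

\end{document}
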